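# CAT(0) spaces whose triangles are thin relative to flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hruska proved that isolated flats, relatively thin triangles and relative fellow travelling are equivalent for proper, cocompact CAT(0) 2-complexes. We show that in every proper CAT(0) space, with no group action and no bound on dimension, each of the last two properties is equivalent to hyperbolicity relative to a family of flats. We also extend Wise's Flat Triplane Theorem to all dimensions: a proper, cocompact CAT(0) space has isolated flats if and only if no triplane embeds in it with bounded additive error. It follows that in such a space triangles are either uniformly thin or linearly fat relative to flats, with a universal linear constant.

## 1 Introduction

A Gromov hyperbolic space can be recognized from its triangles or from its quasigeodesics. Hruska [H1] formulated versions of both criteria that allow for Euclidean flats. The Relatively Thin Triangle Property asks that each triangle be thin away from one flat. The Relative Fellow Traveller Property asks that quasigeodesics with the same endpoints separate only while they are near a common flat. He showed that, for a proper, cocompact, piecewise Euclidean CAT(0) 2-complex, each is equivalent to having isolated flats.

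Hruska and Kleiner [HK] later treated spaces of any dimension that admit a geometric action of a discrete group. Our main theorem needs no symmetry at all.

**Theorem 1.1.** *For a proper CAT(0) space $X$, the following are equivalent.*

1. *$X$ is hyperbolic relative to a family of flats.*
2. *$X$ has the Relatively Thin Triangle Property.*
3. *$X$ has the Relative Fellow Traveller Property.*

That (1) implies (2) and (3) follows from work of Druţu and Sapir. The new implications are (2) ⇒ (1) and (3) ⇒ (1). Conditions (2) and (3) allow arbitrary flats and say nothing about how they meet, so the peripheral family must be constructed and shown to be isolated. Properness cannot be omitted: an infinite dimensional Hilbert space satisfies (2) but not (1).

### 1.1 Isolated flats and rough triplanes

The *triplane* $T$ is the product of $\mathbb R$ with a union of three rays sharing their origin. Its Tits boundary is the *theta graph*, which has two vertices joined by three edges of length $\pi$. Wise showed that a 2-complex as above has isolated flats exactly when it contains no isometric copy of $T$ (see [H1, §5]). This fails in dimension three, since $\mathbb H^2\times\mathbb R$ has neither isolated flats nor branching geodesics.

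An additive error repairs the statement. A *rough triplane* in $X$ is a map $T\to X$ that changes distances by a bounded amount. Let $\Theta(r)$ be the infimum of those $\delta$ for which every triangle of diameter at most $r$ in $X$ is $\delta$-thin, or $\delta$-thin relative to a flat. Thus (2) says that $\Theta$ is bounded. We call $X$ *cocompact* if its full isometry group, which need not be discrete, acts cocompactly.

**Theorem 1.2 (Rough Triplane Theorem).** *If $X$ is a proper, cocompact CAT(0) space, then (1)–(3) are also equivalent to each of the following.*

4. *$X$ has isolated flats.*
5. *$X$ contains no rough triplane.*
6. *The Tits boundary of $X$ contains no isometric copy of the theta graph.*
7. *Some asymptotic cone of $X$ contains no isometric copy of $T$.*
8. *$\liminf_{r\to\infty}\Theta(r)/r\le 1/150$.*
9. *For a single pair $(\lambda,\epsilon)\ne(1,0)$ with $\lambda\ge1$ and $\epsilon\ge0$, there is $L$ such that any two $(\lambda,\epsilon)$-quasigeodesics with the same endpoints $L$-fellow travel relative to flats.*

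Distinct flats in a 2-complex are never parallel, so there (4) is the Isolated Flats Property of [H1]. The main theorem of that paper is therefore a special case. Cocompactness is needed in Theorem 1.2: the Euclidean cone of angle $3\pi$ has no flats and no rough triplane, yet it fails (2).

### 1.2 Historical background

Spaces with isolated flats go back to Kapovich–Leeb [KL] and to Wise. The closest earlier work is [HK]. For spaces with a geometric action, it proves that (1) and (4) are equivalent, and that they hold exactly when every component of the Tits boundary is a point or a round sphere. It also characterizes (4) by the parallel sets of lines in maximal flats. We regard Theorem 1.1 as essentially known for such spaces. To our knowledge, the criteria (5)–(9) are new even there. In particular, (6) replaces a complete description of the Tits boundary by one forbidden graph.

For general geodesic spaces, Druţu [Dr] and Sisto [Si] deduce relative hyperbolicity from a thin triangle condition relative to a given family. They assume that the family has uniformly bounded coarse intersections and satisfies a uniform Morse-type condition. For flats in a proper CAT(0) space, Theorem 1.1 removes both assumptions. The equivalence (2) ⇔ (8) is a relative form of Gromov's observation that sublinearly thin triangles are uniformly thin; see Frigerio–Sisto [FS] for a version with a universal constant.

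### 1.3 Applications of Theorem 1.2

The family of flats that we construct is invariant under all isometries. So [HK, Theorems 1.2.1–1.2.3] apply to it and give the following.

**Corollary 1.3.** *Let $\Gamma$ act geometrically on a proper CAT(0) space whose Tits boundary contains no isometric copy of the theta graph. Then $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least two, is biautomatic, and satisfies the Tits Alternative. In particular, $\Gamma$ is hyperbolic or contains $\mathbb Z^2$.*

### 1.4 Summary of the sections

Section 2 fixes notation. Section 3 contains the definitions and the easier implications. Section 4 studies *gated* subspaces, a form of strong contraction.

The next two sections contain the main arguments. Each shows that maximal flats are uniformly gated. Section 5 assumes that obtuse triangles are thin relative to flats. Section 6 assumes cocompactness and the absence of rough triplanes. Sections 7 and 8 derive (1)–(3) in both situations and finish the proofs.

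## 2 CAT(0) spaces and asymptotic cones

Throughout, $X$ is a proper CAT(0) space, and all CAT(0) spaces are complete. We write $N_r(Z)$ for the closed $r$-neighborhood of $Z$. A *flat* is an isometric copy of $\mathbb E^k$ and a *half-flat* is an isometric copy of $\mathbb E^{k-1}\times[0,\infty)$, where $2\le k<\infty$. A *plane* is a 2-dimensional flat. A flat is *maximal* if it lies in no finite neighborhood of a flat of higher dimension. By properness, the flats meeting a given ball have bounded dimension, and any sequence of them subconverges to a flat.

We use the following facts from [BH, Chapters II.2, II.3 and II.9].

- The metric is convex. If $Z$ is closed and convex, then $d(\cdot,Z)$ is convex, the nearest point projection $\operatorname{pr}_Z$ is 1-Lipschitz, and $[x,\operatorname{pr}_Zx]$ meets $Z$ at angle at least $\pi/2$.
- If $E$ is a line or flat and $\partial E\subseteq\partial Z$, then $d(\cdot,Z)$ is constant on $E$, and $E$ is parallel to a line or flat in $Z$.
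- The union $P(A)$ of all parallels of a line or flat $A$ is closed and convex, and it splits as $A\times Y$.
- A triangle with one angle equal to its comparison angle is Euclidean. Two asymptotic rays that both make an angle at least $\pi/2$ with the segment joining their origins bound a Euclidean half-strip with two right angles.
- For fixed $o$, the angle $\angle_o(x,y)$ is continuous in $x,y\neq o$.
- If rays $\rho,\rho'$ end at $\xi,\xi'\in\partial X$, the angular metric satisfies
$$\lim_{n\to\infty} n^{-2}d\bigl(\rho(ns),\rho'(nt)\bigr)^2=s^2+t^2-2st\cos\angle(\xi,\xi').\tag{2.1}$$
The Tits metric $d_T$ is the associated length metric, and $\angle=\min(d_T,\pi)$.

The two sides at a vertex of a triangle meet in a segment, which we call a *spike* if it is nontrivial. Unless the triangle is a (possibly degenerate) tripod, deleting its spikes leaves a simple triangle, its *core*.

A triangle $\Delta(x,p,z)$ is *obtuse at $p$* if $p$ is the point of $[p,z]$ nearest to $x$. For $x,z\ne p$ this means that $\angle_p(x,z)\ge\pi/2$, so right angles are included.

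An *asymptotic cone* of $X$ is an ultralimit $W=\lim_\omega(X,d/\lambda_n,o_n)$ with $\lambda_n\to\infty$. It is CAT(0), so its triangles are limits of triangles in $X$. A limit of flats is empty or is a Hilbert space of dimension at least two. In arguments with cones, statements about $n$ hold for $\omega$-almost every $n$.

## 3 Hyperbolicity relative to flats

**Definition 3.1** ([H1]). A triangle is *$\delta$-thin relative to* a set $Z$ if every point on a side is within $\delta$ of $Z$ or of another side. The case $Z=\varnothing$ is ordinary thinness. The *Relatively Thin Triangle Property* holds if, for some $\delta$, every triangle is $\delta$-thin relative to a flat or to $\varnothing$. When this is required only of obtuse triangles, we say that $X$ has *thin obtuse triangles*.

**Definition 3.2** ([H1]). Maps $\alpha,\alpha'$ from compact intervals to $X$ are said to *$L$-fellow travel relative to flats* if their domains can be cut into consecutive closed, possibly degenerate, intervals
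$$I_0,J_1,I_1,\dots,J_n,I_n\qquad\text{and}\qquad I'_0,J'_1,I'_1,\dots,J'_n,I'_n$$
with two properties. The sets $\alpha(I_i)$ and $\alpha'(I_i')$ are at Hausdorff distance at most $L$, and $\alpha(J_i)\cup\alpha'(J'_i)\subseteq N_L(F_i)$ for some flat $F_i$. The *Relative Fellow Traveller Property* holds if, for each $(\lambda,\epsilon)$, one constant $L$ works for all pairs of $(\lambda,\epsilon)$-quasigeodesics with the same endpoints.

**Definition 3.3** ([HK], [DS]). Let $\mathcal F$ be a family of flats, possibly empty. We say $X$ has *isolated flats* with respect to $\mathcal F$ if

- every flat lies in a uniform neighborhood of a member of $\mathcal F$, and
- for each $r$, the sets $N_r(F)\cap N_r(F')$ with $F\ne F'$ in $\mathcal F$ have uniformly bounded diameter.

In an asymptotic cone, call a nonempty limit of members of $\mathcal F$ a *piece*. We say $X$ is *hyperbolic relative to* $\mathcal F$ if, in every asymptotic cone,

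- every simple triangle lies in a piece, and
- pieces $\lim_\omega F_n$ and $\lim_\omega F'_n$ share two points only when $F_n=F'_n$ almost surely.

**Theorem 3.4** (Druţu–Sapir [DS]; property $(*)$ in [Dr, §1.3]). *If $X$ is hyperbolic relative to $\mathcal F$, there is $\sigma$ such that every triangle satisfies one of the following. Either a ball of radius $\sigma$ meets all three sides, or $N_\sigma(F)$ meets all three sides for some $F\in\mathcal F$, and the two sides issuing from each vertex enter $N_\sigma(F)$ at uniformly close points.*

By convexity, this gives (1) ⇒ (2). Clearly (2) implies that $X$ has thin obtuse triangles. So does (3).

**Lemma 3.5.** *The Relative Fellow Traveller Property implies that $X$ has thin obtuse triangles.*

*Proof.* Let $\Delta(x,p,z)$ be obtuse at $p$. Parametrized by arclength, $\alpha=[x,p]\cup[p,z]$ and $\alpha'=[x,z]$ are $(\sqrt2,0)$-quasigeodesics. Let $L$ be the corresponding constant. If $d(p,[x,z])\le L$, the triangle is $L$-thin by convexity.

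Otherwise $\alpha$ passes through $p$ in the interior of some $J_i$. The initial point of $\alpha|J_i$ lies on $[x,p]$ within $L$ of $[x,z]$, and the initial point of $\alpha'|J_i'$ is within $L$ of $[x,p]$. By convexity the same bounds hold for all earlier points. The situation at $z$ is symmetric. Hence the triangle is $L$-thin relative to $F_i$. ∎

The triplanes that we will find have a special form.

**Definition 3.6.** A *split triplane* is a closed convex subspace $\mathbb R\times Y\subseteq X$, together with three rays $\rho_1,\rho_2,\rho_3$ from a point $o\in Y$ and a constant $C$, such that $[\rho_i(s),\rho_j(t)]$ passes within $C$ of $o$ whenever $i\ne j$.

In that case
$$d\bigl(\rho_i(s),\rho_j(t)\bigr)\ge s+t-2C\qquad(i\neq j),\tag{3.1}$$
so the half-planes $\mathbb R\times\rho_i$ form a rough triplane.

**Proposition 3.7.** *If $X$ is cocompact and contains a split triplane, then each of (4)–(9) fails.*

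We need two lemmas. The triangle in the second is the one used in [H1, §6].

**Lemma 3.8.** *Let $H$ be an isometrically embedded Hilbert space in a CAT(0) space. If $o,x_1,x_2,x_3\in N_L(H)$ and $d(o,x_i)\le s$ for all $i$, then $d(x_i,x_j)\le\sqrt3\,s+2L$ for some $i\ne j$.*

*Proof.* Project to $H$, take the image of $o$ as origin, and use $\sum_{i<j}|v_i-v_j|^2\le3\sum_i|v_i|^2$. ∎

**Lemma 3.9.** *If an asymptotic cone with scales $\lambda_n$ contains an isometric copy of $T$, then*
$$\lim_\omega\frac{\Theta(5\lambda_n)}{5\lambda_n}\ge\frac{2-\sqrt3}{40}>\frac1{150}.$$

*Proof.* Write $(t,s)_i$, with $s\ge0$, for the points of the $i$th half-plane of $T$. The triangle with vertices $(0,1)_1$, $(-2,1)_2$, $(2,1)_3$ has diameter $\sqrt{20}<5$. It is therefore $\theta$-thin relative to some set $H$ that is empty or a Hilbert space, where $\theta=\lim_\omega\Theta(5\lambda_n)/\lambda_n$. We may assume $\theta<1/3$.

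Each of the six points
$$(\pm1,0),\qquad(\pm\tfrac12,\tfrac12)_1,\qquad(-1,\tfrac12)_2,\qquad(1,\tfrac12)_3$$
lies on one side, at distance at least $1/\sqrt8>1/3$ from the other two. So their convex hull lies in $N_\theta(H)$. This hull contains $(0,0)$ and the three points $(0,\frac14)_i$. Lemma 3.8 gives $\frac12\le\frac{\sqrt3}4+2\theta$. ∎

*Proof of Proposition 3.7.* Condition (5) fails by (3.1), and then (6) fails by (2.1). Translating the triplane close to the basepoints shows that every asymptotic cone contains $T$. Thus (7) fails, and (8) fails by Lemma 3.9.

The segments $[\rho_i(n),\rho_j(n)]$ subconverge to lines $\ell_{ij}\subseteq Y$. Any two of the three planes $\mathbb R\times\ell_{ij}$ have neighborhoods with unbounded intersection. If (4) held, the three rays would therefore lie in a finite neighborhood of one flat. This contradicts (3.1) and Lemma 3.8.

Suppose (9) holds with constant $L$. Put $B=2L+2C+1$, and take $h>B$ and $N\ge1$. Let $y,y'\colon[0,4h]\to Y$ be unit speed loops at $o$ defined as follows. The loop $y$ runs to $\rho_1(2h)$ and back. The loop $y'$ runs to $\rho_2(h)$ and back, then to $\rho_3(h)$ and back. Set
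$$\alpha(u)=(Nu,y(u)),\qquad\alpha'(u)=(Nu,y'(u)).$$
On either path, length exceeds distance by a factor of at most $\sqrt{N^2+1}/N$, and by an amount of at most $2h/N$. So, for $N$ large in terms of $h$, both are $(\lambda,\epsilon)$-quasigeodesics when reparametrized by arclength.

If $d(\alpha(u),\alpha'(u'))\le L$, then (3.1) shows that $u,u'$ are both less than $B$ or both greater than $4h-B$. Each pair $I_i,I'_i$ thus lies at one common end of $[0,4h]$. Hence there is a single flat $F$ such that both paths, restricted to $[B,4h-B]$, lie in $N_L(F)$.

The convex set $N_{L+B}(F)$ then contains $(Nu,o)$ for $B\le u\le4h-B$, as well as $\alpha(2h)$, $\alpha'(h)$ and $\alpha'(3h)$. Taking convex combinations in each half-plane, we see that it contains the three points $(2Nh,\rho_i(h/2))$. Lemma 3.8 gives
$$h-2C\le\tfrac{\sqrt3}2h+2(L+B),$$
which is false for large $h$. ∎

## 4 Gated subspaces

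In the first two lemmas of this section, $Z$ is a closed convex subset of a CAT(0) space. We write $\bar x=\operatorname{pr}_Z x$ and call $d(x,Z)$ the *height* of $x$.

**Definition 4.1.** For $C>0$, the set $Z$ is *$C$-gated* if $[x,z]$ passes within $C$ of $\bar x$ for every point $x$ and every $z\in Z$.

This is the slimness condition used by Bestvina–Fujiwara [BF] and Charney–Sultan [CS] to study contracting geodesics. The next two lemmas are variants of known facts, and the shortening of paths in the second follows Sultan [Su] and Cashen [Ca].

**Lemma 4.2.** *Let $Z$ be $C$-gated.*

*(a) If $w\in[x,y]$ and $\bar w$ is at distance at least $8C$ from both $\bar x$ and $\bar y$, then $d(w,Z)\le7C$.*

*(b) If $d(\bar x,\bar y)\ge16C$, then $[x,y]$ passes within $15C$ of both $\bar x$ and $\bar y$.*

*(c) If $E$ is a flat or half-flat and $\operatorname{diam}\operatorname{pr}_Z(E)>200C$, then $E\subseteq N_{15C}(Z)$.*

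*Proof.* (a) Suppose $d(w,Z)>7C$. Take $w'\in[\bar w,w]$ and $x'\in[\bar w,x]$ at distance $7C$ from $\bar w$. Since $[\bar w,x]$ passes within $C$ of $\bar x$, convexity gives $d(x',Z)\le C$. The gate condition gives
$$d(w',\operatorname{pr}_Zx')\ge7C+6C-2C,$$
so $d(w',x')\ge10C>7\sqrt2\,C$. The comparison angle at $\bar w$ between $w$ and $x$ therefore exceeds $\pi/2$, and $d(x,w)>d(x,\bar w)$. Likewise $d(y,w)>d(y,\bar w)$. Adding these contradicts the triangle inequality.

(b) Apply (a) to a point $w\in[x,y]$ with $d(\bar w,\bar x)=8C$, and argue symmetrically for $y$.

(c) Suppose $x\in E$ lies outside the closed convex set $I=E\cap N_{15C}(Z)$. There is a unit vector $e$ such that $E+te\subseteq E$ and $x+te\notin I$ for all $t\ge0$. Indeed, after separating $x$ from $I$ by a hyperplane, it suffices to satisfy two weak homogeneous linear inequalities, and $\dim E\ge2$. By (b), every $x+te$ projects within $16C$ of $\bar x$.

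Choose $u\in E$ with $d(\bar u,\bar x)>100C$, and $u'\in E$ with $u'-u$ orthogonal to $e$ and of length $63C$. By (b), both $[u,x+te]$ and $[u',x+te]$ pass within $31C$ of $\bar x$. Letting $t\to\infty$, so do the rays from $u$ and $u'$ in direction $e$. This is impossible, since those rays are $63C$ apart. ∎

**Lemma 4.3.** *Let $h\ge L>0$. Suppose $d(\bar x,\bar y)\le L$ whenever $x,y$ have height at least $h$ and $d(x,y)\le100L$. Then $Z$ is $4h$-gated.*

*Proof.* By subdivision, if a path of length $l$ stays at height at least $h$, its endpoints have projections at most $l/100+h$ apart.

Let $z\in Z$ and let $x$ have height $a$. We may assume $a>2h$. Height is convex and nonincreasing along $[x,z]$. Let $w,w'$ be the points of heights $2h$ and $h$. Then $d(w,w')\le4h+d(w,w')/100$, so $d(w,w')\le5h$. By convexity, height decreases at rate at least $1/5$ along $[x,w]$. Thus $d(x,w)\le5a$.

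Put $D=d(w,\bar x)\ge2h$. We claim that some path of length at most $11D$ joins $w$ to $[\bar x,x]$ at height at least $h$. If $a\le2D$, use $[w,x]$. Otherwise let $u\in[w,x]$ and $v\in[\bar x,x]$ lie at the fraction $2D/a$ of the way to $x$. Then $d(w,u)\le10D$, $d(u,v)\le D$, and $v$ has height $2D$. So $[w,u]\cup[u,v]$ will do.

It follows that $D\le3h+11D/100$, whence $D\le4h$. ∎

**Definition 4.4.** The space $X$ has *gated flats*, with constant $C\geq1$, if every maximal flat is $C$-gated and every flat lies in a finite neighborhood of a maximal flat.

**Lemma 4.5.** *If $X$ has gated flats, there is an isometry invariant family $\mathcal F$ of maximal flats with the following properties. Every flat lies in $N_{15C}(F)$ for some $F\in\mathcal F$. For distinct $F,F'\in\mathcal F$,*
$$\operatorname{diam}\operatorname{pr}_F(F')\le200C,\qquad\operatorname{diam}\bigl(N_r(F)\cap N_r(F')\bigr)\le200C+4r.$$
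*In particular, $X$ has isolated flats.*

*Proof.* If $F$ is maximal, then $P(F)=F\times Y$ with $Y$ bounded, by Lemma 4.2(c). From each parallel class choose the flat over the circumcenter of $Y$. A maximal flat lying in a finite neighborhood of another flat is parallel to it. So Lemma 4.2(c) gives the first property and the bound on projections. For the last bound, note that each point of $N_r(F)\cap N_r(F')$ is within $2r$ of $\operatorname{pr}_F(F')$. ∎

## 5 Obtuse triangles and maximal flats

**Proposition 5.1.** *A proper CAT(0) space with thin obtuse triangles has gated flats.*

Throughout this section, $X$ has thin obtuse triangles with constant $\delta>0$. We first prove an identity for angles. At infinity, it lets us construct maximal flats. Inside asymptotic cones, it bounds their overlaps.

**Lemma 5.2.** *Let $V$ be an asymptotic cone of $X$, or an ultralimit of rescaled copies of such a cone. Then the core of any obtuse triangle in $V$ lies in a plane.*

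*Proof.* Write a triangle that is obtuse at $p$ as a limit of triangles $\Delta(x_n,p_n,z_n)$. Replacing $p_n$ by the point of $[p_n,z_n]$ nearest to $x_n$ does not change the limit. So we may take these triangles to be obtuse.

In a cone of $X$, the limit is then $0$-thin relative to $\varnothing$ or to a Hilbert space. Its core, if it has one, lies in that Hilbert space and hence in a plane. Thus obtuse triangles in the cone are $0$-thin relative to $\varnothing$ or a plane, and the argument can be repeated for a further ultralimit. ∎

**Lemma 5.3.** *Let $\Sigma$ be either $\partial X$ with the angular metric, or the space of directions of geodesics at a point $o$ of an asymptotic cone $W$. Let $c\colon\mathbb R/2\pi\mathbb Z\to\Sigma$ be the unit speed circle determined by a plane (through $o$, in the second case). If $\xi\in\Sigma$ makes an angle less than $\pi$ with some point of $c$, then*
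$$\angle(\xi,c(t))+\angle(\xi,c(t+\pi))=\pi\qquad\text{for all }t.$$

*Proof.* In the first case let $V$ be a cone of $X$ with constant basepoint $o$. In the second let $V=\lim_\omega(W,nd,o)$. Each $\eta\in\Sigma$ determines a ray $r\mapsto r\eta$ from $o$ in $V$, and
$$d(r\eta,r'\eta')^2=r^2+r'^2-2rr'\cos\angle(\eta,\eta').\tag{5.1}$$
In particular, each triangle $\Delta(o,r\eta,r'\eta')$ is Euclidean, possibly degenerate, and the rays given by $c$ form a plane $P$.

Put $u(t)=\cos\angle(\xi,c(t))$. Suppose that $0<t_2-t_1<\pi/2$ and $u(t_1),u(t_2)>-1$. For small $s>0$ consider
$$v_0=s^2\xi,\qquad v_1=s\,c(t_1),\qquad v_2=1\cdot c(t_2).$$
Write $\theta_{ij}=\angle_o(v_i,v_j)$ and $A_{ij}=\angle_{v_i}(o,v_j)$. As $s\to0$, Euclidean trigonometry gives
$$A_{10}=s\sin\theta_{01}+O(s^2),\qquad A_{21}=s\sin\theta_{12}+O(s^2),\qquad A_{20}=O(s^2),$$
and always $A_{ij}+A_{ji}+\theta_{ij}=\pi$. For small $s$ we conclude:

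- $A_{21}\ne A_{20}$.
- $\angle_{v_1}(v_0,v_2)\ge A_{12}-A_{10}>\pi/2$.
- $A_{01}\ne A_{02}$. This is clear if $\theta_{01}\ne\theta_{02}$. Otherwise their common value lies in $(0,\pi)$, so $A_{10}\ne A_{20}$.

A spike of $\Delta(v_0,v_1,v_2)$ at $v_i$ would force $A_{ij}=A_{ik}$. So this triangle is simple and obtuse, and by Lemma 5.2 it lies in a plane. Consequently $d(o,\cdot)^2-d(v_0,\cdot)^2$ is affine along $[v_1,v_2]\subseteq P$.

By (5.1), the function $r\,c(t)\mapsto r\,u(t)$ is then affine along this segment. The segment is not collinear with $o$, so there the function agrees with a linear function on $P$. Thus $u(t)=A\cos(t-t_0)$ on $[t_1,t_2]$, for some $A\ge0$ and $t_0$.

One such formula therefore holds on any component $U$ of the nonempty open set $\{t\in\mathbb R:u(t)>-1\}$. If $U=\mathbb R$, then $u(t+\pi)=-u(t)$, as required. Otherwise $U$ is bounded, by periodicity, and $u=-1$ at both of its ends. Then $A\ge1$, and $u$ attains the value $A$ at an interior maximum. Hence $A=1$ and $\xi$ lies on $c$, in which case the conclusion is clear. ∎

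**Lemma 5.4.** *Let $\ell$ be a line in a flat $F\subseteq X$, and let $\xi\in\partial X$ make an angle less than $\pi$ with some point of $\partial F$. Then there is a flat $E$ with $\ell\subseteq N_\delta(E)$ and $\xi\in\partial E$.*

*Proof.* We may assume that $\xi$ is not an end of $\ell$. Some plane in $F$ contains $\ell$ and has the given point in its boundary. By Lemma 5.3, the angles from $\xi$ to the two ends of $\ell$ sum to $\pi$.

Let $\rho$ be the ray from $\ell(0)$ to $\xi$. In the cone with basepoint $\ell(0)$ and scales $n$, let $x,p,z$ be the limits of $\ell(-n),\rho(n/2),\ell(n)$. By (5.1), the angle of $\Delta(x,p,z)$ at $x$ equals its comparison angle. So this triangle is Euclidean. It is nondegenerate and obtuse at $p$.

As in Lemma 5.2, it is a limit of obtuse triangles $\Delta(\ell(-n),p_n,\ell(n))$. These must be $\delta$-thin relative to flats $E_n$. Since the limit is simple,
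$$\ell([-n/2,n/2])\subseteq N_\delta(E_n),\qquad\lim_\omega d(\rho(n/2),E_n)/n=0.$$
Pass to a subsequence on which these statements hold in the ordinary sense and $E_n$ converges to a flat $E$. Then $\ell\subseteq N_\delta(E)$. For fixed $t$, convexity gives
$$d(\rho(t),E_n)\le\delta+\tfrac{2t}n\,d(\rho(n/2),E_n)\longrightarrow\delta.$$
So $\xi\in\partial E$. ∎

**Lemma 5.5.** *Every flat lies in a finite neighborhood of a maximal flat. If $F$ is maximal, then $\angle(\xi,\eta)=\pi$ for all $\eta\in\partial F$ and $\xi\in\partial X\setminus\partial F$.*

*Proof.* Fix a flat $F_0$, a line $\ell\subseteq F_0$ and a point $o\in\ell$. Suppose $F_0$ lies in a finite neighborhood of an $m$-dimensional flat $F$, and choose pairwise orthogonal $\xi_1,\dots,\xi_m\in\partial F$. Each $\xi_i$ is within $\pi/2$ of an end of $\ell$. By Lemma 5.4, some line $\ell_i$ lies in a flat, passes within $\delta$ of $o$, and ends at $\xi_i$.

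Apply that lemma again, to $\ell_i$ and $\xi_j$. We obtain a flat that passes within $2\delta$ of $o$ and has both $\xi_i$ and $\xi_j$ in its boundary. The rays $\rho_i$ from $o$ to $\xi_i$ therefore satisfy
$$d(\rho_i(t),\rho_j(t))\ge\sqrt2\,t-4\delta\qquad(i\ne j).$$
So the compact ball of radius $4\delta+1$ about $o$ contains $m$ points at mutual distance at least $1$. This bounds $m$, and a choice of $F$ with $m$ largest is maximal.

Now let $F$ be maximal, and suppose $\xi\notin\partial F$ makes an angle less than $\pi$ with a point of $\partial F$. For each line $\ell\subseteq F$, the flat $E$ of Lemma 5.4 contains a parallel of $\ell$. Hence $E\subseteq P(\ell)$ and $\xi\in\partial P(\ell)$.

In one such $E$, choose a line $\ell'$ with ends $\xi$ and $\xi'$. The point $\xi'$ is within $\pi/2$ of an end of $\ell$, so it too lies in the boundary of the parallel set of every line of $F$. Thus the closed convex set
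$$Q=\bigcap_{\ell\subseteq F}P(\ell)\supseteq F$$
contains the rays from any point of $F$ to $\xi$ and $\xi'$. It therefore contains a parallel $\ell''$ of $\ell'$.

Through each point of $Q$ passes a parallel of any given line of $F$. This parallel lies in $Q$, because its ends lie in $\partial Q$. Splitting off orthogonal lines of $F$ one at a time gives $Q=F\times Y$. Since $\xi\notin\partial F$, the line $\ell''$ projects onto a line in $Y$. The product of $F$ with that line contradicts the maximality of $F$. ∎

We next turn this information at infinity into a uniform estimate.

**Lemma 5.6.** *Let $E,F$ be planes through a point $e$ in an asymptotic cone $W$. Suppose that some segment from $E$ to $F$ avoids $e$. If $y\in E$, and $z,z'\in F$ have midpoint $e$, then*
$$d(y,z)^2+d(y,z')^2=2d(y,e)^2+2d(e,z)^2.$$

*Proof.* Put $B=E\cup F$. For every $o\in W$, the set $B\setminus\{o\}$ lies in one component of $W\setminus\{o\}$. We first observe the following.

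$(\dagger)$ *If a plane $P$ through $o$ meets $B\setminus\{o\}$, then the angles at $o$ from any $v\in B\setminus\{o\}$ to two opposite directions of $P$ sum to $\pi$.*

To see this, consider the least angle at $o$ between a point of $W\setminus\{o\}$ and a direction of $P$. This function is continuous, and by Lemma 5.3 it takes no value in $(\pi/2,\pi)$. It vanishes somewhere on $B\setminus\{o\}$, so it is at most $\pi/2$ on all of that set. Lemma 5.3 now gives $(\dagger)$.

We may assume $y\notin F$. Let $p=\operatorname{pr}_Fy$ and $q\in F\setminus\{p\}$. Taking $o=p$ and $P=F$ in $(\dagger)$ shows that $\angle_p(y,q)=\pi/2$. So $\Delta(y,p,q)$ has a core $\Delta(y',p,q')$, which lies in a plane $P$ by Lemma 5.2.

Suppose $y'\ne y$. Then $\angle_{y'}(y,p)=\angle_{y'}(y,q')=\pi$. Since $p\in P\cap B$, we may apply $(\dagger)$ at $y'$. It shows that the direction of $y$ is opposite in $P$ to the directions of both $p$ and $q'$. Those two directions are distinct, a contradiction. So $y'=y$, and the same argument gives $q'=q$.

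Hence $d(y,q)^2=d(y,p)^2+d(p,q)^2$ for all $q\in F$. The lemma follows from the parallelogram law in $F$. ∎

**Lemma 5.7.** *There is a constant $K$ with the following property. If $E,F\subseteq X$ are planes and $\angle(\xi,\eta)=\pi$ for all $\xi\in\partial E$ and $\eta\in\partial F$, then $\operatorname{diam}(E\cap N_\delta(F))\le K$.*

*Proof.* Otherwise there are such pairs $E_n,F_n$ for which $E_n\cap N_\delta(F_n)$ contains a segment of length $n$. Let $e_n$ be an endpoint of the segment and $f_n$ its projection to $F_n$. Let $m_n(R)$ be the distance between the circle of radius $R$ about $e_n$ in $E_n$ and the circle of radius $R$ about $f_n$ in $F_n$. This function is continuous, and $m_n(n)\le3\delta$.

For rays $\rho\subseteq E_n$ from $e_n$ and $\rho'\subseteq F_n$ from $f_n$, the quotient
$$\frac{d(\rho(R),\rho'(R))-d(e_n,f_n)}R$$
is nondecreasing in $R$ by convexity, and tends to $2$ by (2.1). By Dini's theorem, the convergence is uniform over such pairs of rays. So $m_n(R)/R\to2$ for each fixed $n$. For $n>2\delta$ there is thus $R_n\ge n$ with $m_n(R_n)=\frac32R_n$.

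In the cone with basepoints $e_n$ and scales $R_n$, we obtain planes $E,F$ through a point $e$ whose unit circles are at distance exactly $3/2$. A segment realizing this distance avoids $e$, since $3/2<2$. Applied to points of these circles, Lemma 5.6 gives $9/2\le4$, a contradiction. ∎

*Proof of Proposition 5.1.* By Lemma 5.5, it suffices to show that every maximal flat $F$ is $(K+8\delta)$-gated. Let $x\in X$, $z\in F$ and $p=\operatorname{pr}_Fx$. Suppose that $D=d(p,[x,z])>K+8\delta$.

The triangle $\Delta(x,p,z)$ is obtuse at $p$. Consider the points of $[p,x]$ and $[p,z]$ whose distance from $p$ lies in $[2\delta,D-2\delta]$. Each is at distance at least $2\delta$ from the other two sides. So all of them lie in $N_\delta(E)$ for one flat $E$.

On $E$, the function $d(\cdot,F)$ takes a value at most $\delta$ and a value at least $D-3\delta$. It is not constant, so $\partial E\not\subseteq\partial F$. Since $\partial E$ is connected, Lemma 5.5 shows that every point of $\partial E$ is at angle $\pi$ from every point of $\partial F$.

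However, $E$ contains two points of $N_\delta([p,z])$ at distance at least $D-6\delta>K$. A plane in $E$ through these points and a plane in $F$ through $[p,z]$ contradict Lemma 5.7. ∎

## 6 Orthogonal half-flats and rough triplanes

In this section $X$ is cocompact, and we make no assumption on triangles.

**Proposition 6.1.** *A proper, cocompact CAT(0) space has gated flats or contains a split triplane.*

A half-flat $A\times[0,\infty)$ is *orthogonal* to a closed convex set $Z$ if $d((a,t),Z)=t$ for all $a$ and $t$. We will choose an orthogonal half-flat of the largest possible dimension and find three suitable rays in the cross-section of $P(A)$. The production of half-planes from a failure of contraction is classical; see [Ba, Chapter III]. Parallel sets and orthogonal half-flats play related roles in [HK] and in Stadler's work [St].

Call a family of nonempty closed convex subsets *stable* if it is invariant under isometries and contains every nonempty pointed Hausdorff limit of its members.

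**Lemma 6.2.** *Let $j\ge0$, and let $\mathcal Z$ be a stable family, no member of which has an orthogonal half-flat of dimension $j+2$. Then there is $C$ with the following property. If $\mathbb E^j\times Y\subseteq X$ is closed and convex, $Z\subseteq Y$, and $\mathbb E^j\times Z\in\mathcal Z$, then $Z$ is $C$-gated in $Y$.*

*Proof.* Suppose not, and fix $L>0$. For each $h\ge L$, Lemma 4.3 provides such a pair $(Y,Z)$ and points $x,y\in Y$ of height at least $h$ whose projections $p,q$ satisfy
$$L<d(p,q)\le d(x,y)\le100L.$$
Let $\rho,\rho'$ parametrize $[p,x]$ and $[q,y]$. For $t\le h$, the points $\rho(t),\rho'(t)$ are the projections of $x,y$ to $N_t(Z)$. So they are at most $100L$ apart.

Translate $(0,p)$ into a fixed compact set, let $h\to\infty$, and pass to a subsequence. By the Arzelà–Ascoli theorem, the products converge to a closed convex product $\mathbb E^j\times Y$ containing a member $\mathbb E^j\times Z$ of $\mathcal Z$. The segments converge to asymptotic rays $\rho,\rho'$ in $Y$ with
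$$d(\rho(t),Z)=d(\rho'(t),Z)=t.$$
Their origins $p,q$ are at least $L$ apart.

Both rays make an angle at least $\pi/2$ with $[p,q]$, so they bound a Euclidean half-strip $[p,q]\times[0,\infty)$. The Busemann function $\lim_{s\to\infty}(d(\cdot,\rho(s))-s)$ is 1-Lipschitz, is nonnegative on $Z$, and equals $-t$ on $[p,q]\times\{t\}$. Thus on $\mathbb E^j\times[p,q]\times[0,\infty)$, the distance to $\mathbb E^j\times Z$ is the last coordinate.

Finally, translate the midpoint of $\{0\}\times[p,q]$ into a fixed compact set and let $L\to\infty$. A subsequence converges to a half-flat of dimension $j+2$ orthogonal to a member of $\mathcal Z$. This is a contradiction. ∎

**Lemma 6.3.** *Suppose every $m$-dimensional flat lies in a finite neighborhood of a $C$-gated maximal flat. Then every $m$-dimensional half-flat $H$ lies in the $15C$-neighborhood of a maximal flat of dimension at least $m$.*

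*Proof.* Translate points of $H$ that are farther and farther from its boundary into a compact set. We get isometries $g_n$ such that $g_nH$ converges to an $m$-dimensional flat. That flat lies in a finite neighborhood of a $C$-gated maximal flat $F$. So $\operatorname{diam}\operatorname{pr}_F(g_nH)>200C$ for large $n$. By Lemma 4.2(c), $H\subseteq N_{15C}(g_n^{-1}F)$. ∎

*Proof of Proposition 6.1.* Assume that $X$ has no split triplane. By properness and cocompactness, flats have bounded dimension, so each lies in a finite neighborhood of a maximal one. Let $\mathcal M_k$ be the family of maximal flats of dimension $k$. We prove by downward induction on $k$ that its members are uniformly gated. Suppose, then, that all maximal flats of dimension greater than $k$ are $C$-gated.

The family $\mathcal M_k$ is stable. Indeed, suppose that $F_n\in\mathcal M_k$ converge to a flat that is not maximal. The limit lies in a finite neighborhood of a $C$-gated flat $E$ of higher dimension. Lemma 4.2(c) then gives $F_n\subseteq N_{15C}(E)$ for large $n$, a contradiction.

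If no member of $\mathcal M_k$ has an orthogonal half-plane, Lemma 6.2 with $j=0$ completes the inductive step. Otherwise choose $F\in\mathcal M_k$ and a half-flat $H=A\times[0,\infty)$ orthogonal to $F$ so that $j=\dim A\geq1$ is as large as possible. Since $A\subseteq F$, we have $j\le k$. If $j=k$, then $F\subseteq H$, and Lemma 6.3 contradicts the maximality of $F$. Thus $1\le j<k$.

Write $P(A)=A\times Y$. Then $F=A\times Z$ and $H=A\times\rho$. Here $Z\subseteq Y$ is isometric to $\mathbb E^{k-j}$, and $\rho$ is a ray whose projection to $Z$ is its origin $o$. By the choice of $j$, Lemma 6.2 applies to $\mathcal M_k$ and shows that $Z$ is gated in $Y$.

Since $j<k$, there is a line in $Z$ through $o$. Its two halves and $\rho$ satisfy the condition in Definition 3.6. Since $j\ge1$, there is a line $\mathbb R\subseteq A$. So $\mathbb R\times Y$ is a split triplane, contrary to assumption. ∎

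We will also need a consequence for geodesics.

**Corollary 6.4.** *Suppose $X$ is cocompact and has gated flats with constant $C$. For each $K$ there is $C'$ such that every geodesic segment is $C'$-gated or has a subsegment of length $K$ in the $(15C+1)$-neighborhood of a maximal flat.*

*Proof.* Consider the segments, rays and lines having no compact subsegment of length greater than $K$ in the open $(15C+1)$-neighborhood of a maximal flat. Including degenerate segments, they form a stable family. By Lemma 6.3, no member bounds a half-plane. Apply Lemma 6.2 with $j=0$. ∎

## 7 Gated flats and the Relatively Thin Triangle Property

In this section and the next, $X$ has gated flats with constant $C$, and $\mathcal F$ is the family of Lemma 4.5.

**Proposition 7.1.** *Suppose also that $X$ has thin obtuse triangles or is cocompact. Then there is $\delta'$ such that every triangle is $\delta'$-thin relative to $\varnothing$ or to a member of $\mathcal F$. Moreover, $X$ is hyperbolic relative to $\mathcal F$.*

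*Proof.* We first locate a flat along the fat part of a side.

*Claim. There is $r$ such that for each $K$ there is $M$ with the following property. Suppose $w\in[y,z]$ is farther than $M$ from $[x,y]\cup[x,z]$. Then $[y,z]$ has a subsegment of length $K$ that lies in $N_r(F)$ for some $F\in\mathcal F$ and is farther than $K$ from $[x,y]\cup[x,z]$.*

Suppose $X$ has thin obtuse triangles with constant $\delta$. Take $M=2K+2\delta+2$. Let $p$ be the point of $[y,z]$ nearest to $x$. By symmetry, assume $w\in[p,z]$. Consider the subsegment of $[w,z]$ of length $K$ that begins at distance $\delta+1$ from $w$. It is farther than $K+\delta$ from $[x,y]\cup[x,z]$, and farther than $\delta$ from $[x,p]$. Since $\Delta(x,p,z)$ is obtuse, it lies within $\delta$ of a flat. So $r=\delta+15C$ works.

Suppose instead that $X$ is cocompact. Take $C'$ from Corollary 6.4, and put $M=31C'+K$. Let $S\subseteq[y,z]$ be the segment of length $32C'$ centered at $w$. The projection of $x$ to $S$ is at distance at least $16C'$ from that of $y$ or that of $z$. If $S$ were $C'$-gated, Lemma 4.2(b) would bring $[x,y]$ or $[x,z]$ within $31C'$ of $w$. So the other alternative in Corollary 6.4 holds, and $r=30C+1$ works. This proves the claim.

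Now take $K=100(C+r)$, and consider a triangle $\Delta(x,y,z)$ that is not $M$-thin. After relabelling, the claim gives $[u,v]\subseteq[y,z]\cap N_r(F)$, with $u$ nearer to $y$. Let bars denote projection to $F$.

The segment $[y,\bar u]$ passes within $C$ of $\bar y$. So some $y'\in[y,u]$ is within $C+r$ of $\bar y$. Similarly, some $z'\in[v,z]$ is within $C+r$ of $\bar z$. Hence $d(\bar y,\bar z)\ge K-2(C+r)>32C$.

Suppose $d(\bar x,\bar y)<16C$. Then $d(\bar x,\bar z)>16C$, and Lemma 4.2(b) puts both $y'$ and $z'$ within $32C+r$ of $[x,z]$. By convexity the same holds for $[u,v]$, contrary to the claim. So $d(\bar x,\bar y)\ge16C$, and likewise $d(\bar x,\bar z)\ge16C$. Each side therefore passes within $15C$ of the projections of both its endpoints. By convexity, the triangle is $30C$-thin relative to $F$.

It follows that in any asymptotic cone, the core of every triangle lies in a piece. If two pieces $\lim_\omega F_n$ and $\lim_\omega F_n'$ share two points, then $\operatorname{diam}\operatorname{pr}_{F_n}(F'_n)>200C$, so $F_n=F'_n$. Thus $X$ is hyperbolic relative to $\mathcal F$. ∎

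## 8 Gated flats and the Relative Fellow Traveller Property

**Proposition 8.1.** *If $X$ has gated flats and is hyperbolic relative to $\mathcal F$, then $X$ has the Relative Fellow Traveller Property.*

This is a known consequence of [DS]; compare [HK] and [IZ, Proposition 2.15]. We include a proof in order to obtain the exact form of Definition 3.2. It uses the deep and transient points of [H2] and [Si].

For $\mu\geq1$, a *$\mu$-path* is a continuous path in which each subpath, with endpoints $a,b$, has length at most $\mu(d(a,b)+1)$. Geodesic interpolation at integer times replaces a $(\lambda,\epsilon)$-quasigeodesic by a uniformly close $\mu$-path with the same domain and endpoints, where $\mu=\mu(\lambda,\epsilon)$. So it suffices to treat $\mu$-paths.

**Lemma 8.2.** *There is $M=M(\mu,C)$ such that, for $F\in\mathcal F$ and $r\ge1$, a $\mu$-path with endpoints in $N_r(F)$ lies in $N_{Mr}(F)$.*

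*Proof.* Put $h=r+15C+32C\mu$. Consider a subpath of length $l$ that stays at height at least $h$ and has endpoints at height $h$. Cut it into at most $l/(32C\mu)+1$ arcs of length at most $32C\mu$. By Lemma 4.2(b), the ends of each arc project less than $16C$ apart. Hence
$$l\le\mu\bigl(2h+l/(2\mu)+16C+1\bigr),$$
so $l\le2\mu(2h+16C+1)$. ∎

For a geodesic segment $\gamma$ and $F\in\mathcal F$, put $\gamma_F=\gamma\cap N_{7C}(F)$. A point of $\gamma$ is *deep in $\gamma_F$* if it is the midpoint of a subsegment of $\gamma_F$ of length $460C$. It is *transient* if it is deep in no $\gamma_F$. The endpoints of $\gamma$ are transient. For $F\ne F'$, Lemma 4.5 shows that $\gamma_F\cap\gamma_{F'}$ has length at most $228C$. So if $\gamma_F$ has a deep point, its endpoints are transient too.

**Lemma 8.3.** *For each $\mu$ there is $R$ such that every $\mu$-path passes within $R$ of each transient point of the geodesic joining its endpoints.*

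*Proof.* Otherwise there are $\mu$-paths $\alpha_n$ and corresponding geodesics $\gamma_n=[x_n,y_n]$ for which the supremum $R_n$ of the distances from transient points to $\alpha_n$ tends to infinity. Choose a transient point $p_n$ with $d(p_n,\alpha_n)\ge R_n-1$. Let $W$ be the cone with basepoints $p_n$ and scales $R_n$. The limit $\alpha$ of the paths is a bi-Lipschitz image of an interval, and it avoids the basepoint $p$. The limit $\gamma$ of the geodesics has $p$ in its interior.

For $a,b\in W\setminus\{p\}$, write $a\sim b$ if $[p,a]$ and $[p,b]$ have nontrivial initial segments that coincide or lie in a common piece. This is an equivalence relation, because distinct pieces share at most one point. If $p\notin[a,b]$, then $\Delta(p,a,b)$ has a spike at $p$ or has $p$ as a vertex of its core, so $a\sim b$. Thus the classes are open, and every connected subset of $W\setminus\{p\}$ lies in one class.

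We show that the forward component $\gamma^+$ of $\gamma\setminus\{p\}$ lies in the class of $\alpha$. If $d(p_n,y_n)\le2R_n$, these two sets meet. Otherwise let $w_n\in[p_n,y_n]$ be at distance $2R_n$ from $p_n$. If $w_n$ is transient, put $v_n=w_n$. If it is deep in $(\gamma_n)_{F_n}$, let $v_n$ be the terminal point of that segment. In both cases $v_n$ is transient.

If $d(p_n,v_n)/R_n$ has a finite limit, then $\lim_\omega v_n\in\gamma^+$ is within $1$ of $\alpha$ and at distance at least $2$ from $p$. This suffices.

Otherwise $w_n$ is deep. Let $u_n$ be the later of $p_n$ and the initial point of $(\gamma_n)_{F_n}$. Both $u_n$ and $v_n$ are transient points in $N_{7C}(F_n)$, and $d(p_n,u_n)\le2R_n$. The path $\alpha_n$ passes within $R_n$ of each. By Lemma 8.2, the intervening subpath lies in $N_{2MR_n}(F_n)$. It contains a point at distance $(2M+4)R_n$ from $p_n$. In the limit, $\alpha$ is therefore joined to the piece $H=\lim_\omega F_n$ by a segment avoiding $p$. The set $H\setminus\{p\}$ is connected and contains $\lim_\omega w_n\in\gamma^+$. So again $\gamma^+$ lies in the class of $\alpha$.

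The same holds for the backward component. The two components are thus equivalent, so some piece $\lim_\omega F'_n$ contains a neighborhood of $p$ in $\gamma$. Choose points of this neighborhood on either side of $p$, and apply Lemma 4.2(a) to points of $\gamma_n$ representing them. It shows that all points of $\gamma_n$ within $230C$ of $p_n$ lie in $N_{7C}(F'_n)$. Then $p_n$ is deep, a contradiction. ∎

*Proof of Proposition 8.1.* Let $\gamma=[x,y]$. We first choose transient points $x=p_0,\dots,p_m=y$ in order along $\gamma$. From $p_i$, advance by distance $1$, or to $y$ if that is nearer. If the point reached is deep in some $\gamma_F$, continue to the end of $\gamma_F$. Call the result $p_{i+1}$. Then consecutive points are at most $1$ apart or lie in a common $\gamma_F$.

Let $\alpha\colon[0,a]\to X$ be a $\mu$-path from $x$ to $y$. By Lemma 8.3, there are times $s_i$ with $d(\alpha(s_i),p_i)\le R$, where $s_0=0$ and $s_m=a$. Put $t_i=\max_{j\le i}s_j$. We claim that $d(\alpha(t_i),p_i)$ is uniformly bounded.

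Suppose $t_i=s_j>s_i$ with $j<i$. The path $\alpha|[0,s_i]$ followed by $[\alpha(s_i),p_i]$ is a $\mu'$-path, where $\mu'=\mu'(\mu,R)$. Also $p_j$ is transient on $[x,p_i]$. By Lemma 8.3, $\alpha(s)$ is uniformly close to $p_j$ for some $s\le s_i$. So $\alpha|[s,s_j]$ has uniformly bounded length. Its domain contains $s_i$, which proves the claim.

For a second $\mu$-path $\alpha'$ from $x$ to $y$, define times $t'_i$ in the same way. Consider $\alpha([t_i,t_{i+1}])$ and $\alpha'([t'_i,t'_{i+1}])$. If $d(p_i,p_{i+1})\le1$, both lie in a uniformly bounded ball about $p_i$. Otherwise, by Lemma 8.2, both lie in a uniform neighborhood of one flat. Merge adjacent intervals of the first kind, and insert degenerate intervals where needed. The result is a pair of subdivisions as in Definition 3.2. ∎

We now drop the standing assumption of gated flats and assemble the main results.

*Proof of Theorem 1.1.* Theorem 3.4 gives (1) ⇒ (2). By definition and by Lemma 3.5, each of (2) and (3) implies that $X$ has thin obtuse triangles. In that case $X$ has gated flats, by Proposition 5.1. Proposition 7.1 then gives (1) and (2), and Proposition 8.1 gives (3). ∎

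*Proof of Theorem 1.2.* If $X$ contains a split triplane, then (4)–(9) all fail, by Proposition 3.7. In particular $\Theta$ is unbounded, so (1)–(3) fail as well.

Otherwise $X$ has gated flats, by Proposition 6.1. Then Lemma 4.5 and Propositions 7.1 and 8.1 give (1)–(4), and hence (8) and (9). Since $\Theta$ is bounded, Lemma 3.9 shows that no asymptotic cone contains $T$. This proves (7). A rough triplane would produce a copy of $T$ in a cone with constant basepoint. By (2.1), so would a theta graph in the Tits boundary. Thus (5) and (6) hold. ∎
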